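\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\df}[1]{\underline{\em #1}}
\newcommand{\cab}[1]{\langle #1\rangle}

\begin{document}

\title[Band positivity for non-simple curves]{Band positivity of quantized Wilson loops along non-simple curves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The positivity theorems for the Kauffman bracket skein algebra of a surface concern simple closed curves and their products. We extend the strongest of them to curves with arbitrarily many self-intersections. Let $S$ be an oriented surface of negative Euler characteristic, closed or punctured. We show that every primitive closed curve on $S$ lifts to a framed knot whose Kauffman bracket, in every Jones--Wenzl color, is a combination of bands with coefficients in $\Z_{\ge0}[A,A^{-1}]$. In particular its quantum trace is Laurent positive for every ideal triangulation. The same holds for all links that are built from curves in leaves of flat connections. For these links we prove that the Asaeda--Przytycki--Sikora homology lies on a single diagonal, so that the coefficients are graded multiplicities. The main step is a reduction problem for link diagrams, which we solve by moving the heights of crossings in a polyhedral cone.
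\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background: positivity in skein algebras}

Let $S$ be a connected oriented surface of finite type with $\chi(S)<0$, possibly closed. Its skein algebra $\mathcal S(S)$ is spanned over $\Z[A^{\pm1}]$ by the classes $[L]$ of framed links in $S\times\R$, modulo the Kauffman relations. A \emph{multicurve} is a finite union of disjoint non-contractible simple closed curves; peripheral and parallel components are allowed. Multicurves up to isotopy form a basis of $\mathcal S(S)$. For a multicurve $\lambda$ consisting of $k_i$ copies of pairwise non-isotopic curves $c_i$, the corresponding \emph{band} is
\[
B_\lambda=\prod_i U_{k_i}(c_i),\qquad U_0=1,\quad U_1=x,\quad U_{k+1}=xU_k-U_{k-1}.
\]
Chebyshev polynomials of the first kind give the \emph{bracelets} instead, which underlie the canonical basis of Fock and Goncharov \cite{FG}. Bands and bracelets are again bases. For unpunctured marked surfaces, Qin and Shen \cite{QS} identified the bands with the common triangular basis, the cluster analog of the Kazhdan--Lusztig basis.

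Each band is a sum of bracelets. When $S$ has punctures, Cho, Kim, Kim and Oh \cite{CKKO} proved that the Bonahon--Wong quantum trace \cite{BW} of each bracelet is Laurent positive. So, calling an expansion positive if its coefficients lie in $\Z_{\ge0}[A^{\pm1}]$, we have
\[
\text{positive in bands}\ \Longrightarrow\ \text{positive in bracelets}\ \Longrightarrow\ \text{Laurent positive}.
\]
The paper \cite{CKKO} asks for a deeper reason behind its result, such as a categorification, and restates the conjecture that the structure constants are positive. That conjecture is now a theorem. For bracelets see Bousseau \cite{Bo}, Mandel and Qin \cite{MQ}, and the recent preprint \cite{TP}, which includes closed surfaces. For bands it was proved by Queffelec \cite{Qu}, using Khovanov homology.

These results are about products of simple curves, whereas the trace of monodromy is defined along every closed curve. At $A=1$, Thurston \cite[Thm.2]{Th} showed that every diagram in minimal position is positive in bracelets, and remarked that this has no obvious quantum analog. The difficulty is that one has to choose the crossings, and a bad choice destroys positivity. For example, puncture the plane in the three bigons of the usual trefoil diagram. With alternating crossings, the curve around all three punctures has coefficient $A^3(-A^2-A^{-2})+3A=2A-A^5$, or its mirror image.

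\subsection{The main result}

A closed $1$-form $\theta$ on a surface $F$ defines a foliation $dz=\theta$ of $F\times\R$, whose leaves are covering spaces of $F$. Hence a link in a thickened leaf is also a link in $F\times\R$. We say that a link has \emph{finite depth} if it is obtained from multicurves by iterating this construction; see Def.\ref{def:depth}. Stacking of links is the case $\theta=0$.

For a framed link $L$ with $r$ components and $k\in\Z_{\ge0}^r$, let $[L;k]\in\mathcal S(S)$ be the result of threading $U_{k_i}$ along the $i$-th component. Here $x^m$ stands for $m$ parallel copies.

\begin{theorem}[main result: band positivity]\label{thm:main}
\ \begin{enumerate}
\item[\rm(1)] For every link $L$ of finite depth in $S\times\R$ and every $k$,
\[
[L;k]\in\sum_\lambda\Z_{\ge0}[A,A^{-1}]\,B_\lambda .
\]
\item[\rm(2)] Every finite family of primitive closed curves on $S$ is homotopic to the projection of a link of finite depth.
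\end{enumerate}
\end{theorem}

A closed curve is \emph{primitive} if its class in $\pi_1(S)$ is not a proper power. When $L$ is a stack of two multicurves, part (1) is Queffelec's theorem, of which we get an independent proof. The implications above give the following extension of \cite[Thm.1.3]{CKKO}.

\begin{corollary}[Laurent positivity for all primitive curves]\label{cor:Laurent}
On a punctured surface $S$, every primitive closed curve lifts to a framed knot whose quantum trace, in every color, is Laurent positive for every ideal triangulation.
\end{corollary}

To our knowledge even the specialization $A=1$ is new. It can be stated with hyperbolic lengths $l_\gamma$ alone. Put $W_{\gamma,k}=\sinh((k+1)l_\gamma/2)/\sinh(l_\gamma/2)$.

\begin{corollary}[classical band positivity]\label{cor:classical}
For primitive closed curves $\gamma_1,\dots,\gamma_r$, the function $\prod_iW_{\gamma_i,k_i}$ on Teichm\"uller space is a combination, with non-negative integer coefficients, of products of the same form over disjoint, distinct, simple curves.
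\end{corollary}

Primitivity cannot be dropped, since the square of a simple curve $c$ has trace $U_2(c)-1$. Nor can bands be replaced by multicurves. On a pair of pants with boundary curves $a$, $b$ and $c=(ab)^{-1}$, the curve $a^nb^{-1}$ has trace $U_n(a)\,b+U_{n-1}(a)\,c$.

\subsection{Turning into a reduction problem for diagrams}

Asaeda, Przytycki and Sikora \cite{APS} defined a Khovanov homology $H(L)$ for framed links in $S\times\R$. We use a grading $\delta$ which the differential lowers by $1$, and a grading $n$ which it preserves. A group $G$, with one factor ${\rm SL}_2$ for each simple curve, acts on $H(L)$. Each multicurve $\lambda$ gives an irreducible $G$-module $V_\lambda$. See \S\ref{subsec:APS}.

\begin{theorem}[categorification]\label{thm:thin}
If $L$ has finite depth, then $H^{\delta,n}(L)=0$ for $\delta\ne0$, and
\[
[L]=\sum_{\lambda,n}A^n\,\dim{\rm Hom}_G\big(V_\lambda,H^{0,n}(L)\big)\,B_\lambda .
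\]
\end{theorem}

The mirror image of a link of finite depth has finite depth, so it is enough to prove $\delta\ge0$. Certain moves on links transport this inequality from their output back to their input. Call a sequence of these moves a \emph{reduction} (Def.\ref{def:reduction}). A \emph{positive cable} is a satellite whose patterns are closures of braids $\sigma_1\sigma_2\cdots\sigma_{k-1}$, and it is \emph{simple} if its companion is a multicurve. For simple cables the inequality is a direct computation. What remains is a statement of topology.

\begin{theorem}[reduction problem]\label{thm:reduction}
Every positive cable of a link of finite depth reduces to simple cables.
\end{theorem}

\subsection{Outline of the solution}

Give each crossing of a diagram a positive height. Each disc face then acquires an `area', the signed sum of the heights at its corners. All areas vanish for a link contained in leaves, and all are positive for a Legendrian link. If the diagram fills a surface with $\chi<0$, it has more crossings than faces, so the heights can be moved while the areas stay fixed. In the Legendrian case we move until a single height vanishes, and smooth that crossing. In the leafwise case several heights may vanish together. The corresponding crossings then lie in leaves of a new foliation, where we argue by induction. If the heights can only be rescaled, the same count shows that the link can be perturbed to a Legendrian one.

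Several ingredients come from elsewhere. Links of finite depth are surface analogs of Mikado braids \cite{DG}, whose Kazhdan--Lusztig positivity is due to Dyer and Lehrer \cite{DL}. The route from homology on one diagonal to band positivity is that of \cite{QW,Qu}. The area inequalities are those of Chekanov \cite{Ch}, and perturbing a foliation to contact structures of both signs is an idea of Eliashberg and Thurston \cite{ET}. For links in a ball we use Ng's Thurston--Bennequin bound \cite{Ng}. Part (2) of Thm.\ref{thm:main} is proved by the cyclic tower argument with which Louder and Wilton \cite{LW} construct stackings.

\section{Description of the reduction problem}

\subsection{Basic definitions}

From now on a \emph{surface} is a connected covering space of the interior of a compact oriented $2$-manifold other than the sphere and the torus. We give the latter a complete hyperbolic metric without cusps, and give all its covers the lifted metric. Then every non-contractible closed curve is homotopic to a closed geodesic. Finite sums of lengths of closed geodesics, in all these covers, lie in one closed discrete subset of $[0,\infty)$. Links in $F\times\R$ carry the vertical framing.

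\begin{definition}
Let $D$ be a connected link diagram on a surface $F$. A \df{face} of $D$ is a component of $F\setminus D$ that is an open disc with compact closure. The \df{hull} of $D$ is the union of the faces and a closed regular neighborhood of $D$.
\end{definition}

The hull is either a disc or a $\pi_1$-injective subsurface. If $D$ has a crossing, then
\begin{equation}\label{eq:chi}
\chi(\text{hull})=\#\{\text{faces}\}-\#\{\text{crossings}\}.
\end{equation}

A family of primitive curves is in \emph{geodesic position} if it arises from the closed geodesics by a $C^1$-small push which makes repeated geodesics parallel and removes triple points. The number of crossings then depends only on the homotopy classes. Different connected components of such a diagram have disjoint hulls. Suppose a component $D$ has a crossing. Then its hull has non-abelian fundamental group, so $\chi(\text{hull})<0$. The cover $F_D$ of $F$ with this fundamental group is diffeomorphic to the interior of the hull, by a map that agrees with the covering projection near the lift of $D$. We refer to the replacement of $F$ by $F_D$ as \emph{passing to the hull}.

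Let $\theta$ be a closed $1$-form on $F$, and let $F_1,\dots,F_m\subset F\times\R$ be distinct leaves of $dz=\theta$. Links $L_j\subset F_j\times\R$ are \emph{inserted} in $F\times\R$ by the maps $(p,t)\mapsto p+\epsilon t\,\partial_z$. On given compact sets, and for small $\epsilon>0$, these maps are orientation-preserving embeddings with disjoint images.

\begin{definition}\label{def:depth}
Links of \df{finite depth} form the smallest isotopy-invariant class of links in thickened surfaces with the following properties.
\begin{enumerate}
\item[\rm 1)] A multicurve in $F\times\{0\}$ has finite depth.
\item[\rm 2)] A link of finite depth over the interior of a compact $\pi_1$-injective subsurface of $F$ has finite depth over $F$.
\item[\rm 3)] Inserting links of finite depth along leaves of $dz=\theta$ gives a link of finite depth.
\end{enumerate}
A link obtained by inserting multicurves along leaves of $dz=\theta$ is called \df{flat}.
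\end{definition}

Finite depth is preserved by stacking, by parallel cabling, and by the mirror map $z\mapsto-z$.

\begin{lemma}[existence; part (2) of Thm.\ref{thm:main}]\label{lem:existence}
Every finite family of primitive curves on a surface $F$ is homotopic to the projection of a link of finite depth.
\end{lemma}

\begin{proof}
By stacking, it suffices to treat one curve $\gamma$. Put it in geodesic position and induct on the number of crossings. If there is none, use 1). Otherwise pass to the hull, as 2) allows. Now $b_1(F)\ge2$, so there is a closed, non-exact form $\theta$ with $\int_\gamma\theta=0$. Then $\gamma$ lifts to a primitive closed curve in geodesic position in a leaf. If all crossings survived in this lift, the whole diagram would lift homeomorphically. Since the diagram carries $\pi_1(F)$, the form $\theta$ would be exact. So the lift has fewer crossings, and we conclude by induction and 3).
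\end{proof}

\subsection{Cables and reductions}

\begin{definition}
Let $L$ have components $K_1,\dots,K_r$, and let $k_i\ge1$. The \df{positive cable} $L\cab k$ is obtained by replacing each $K_i$, using its framing, by the closure of the positive braid $\sigma_1\cdots\sigma_{k_i-1}$. In a diagram we draw each braid in a small box away from the crossings of $L$, and call its crossings \df{box crossings}. The cable is \df{flat} if $L$ is flat, and \df{simple} if $L$ is a multicurve. Its \df{length} is $\sum_ik_i\,l(K_i)$, where $l$ is the length of the geodesic representative in $F$.
\end{definition}

We write $L^k$ for the parallel cable. In both notations $k_i=0$ means that $K_i$ is deleted.

\begin{definition}\label{def:reduction}
A framed link $L$ \df{reduces} to a finite collection of links if this collection is reached from $\{L\}$ by finitely many of the following moves.
\begin{enumerate}
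\item[\rm(M0)] Replace a link by an isotopic one.
\item[\rm(M1)] Replace a link by its two smoothings at a crossing.
\item[\rm(M2)] Remove a kink of writhe $-1$.
\item[\rm(M3)] Remove a sublink which lies in a ball missing the rest of the link, and which has the type of a Legendrian link in the standard $\R^3$, with its contact framing.
\end{enumerate}
\end{definition}

A reduction takes place in a compact set. It remains a reduction after we embed that set in another thickened surface, preserving orientation, and add a link disjoint from it. In particular reductions may be performed inside hulls, and inside thickened leaves. We use this freely.

\section{Solving the reduction problem}

\subsection{Heights and areas}

Let $D$ be a connected diagram, viewed as a graph. A \emph{height vector} $h$ assigns a real number $h_c$ to each crossing $c$. For a real $1$-cycle $y$ of $D$, let $y_c$ be its net flow at $c$ from the lower strand to the upper strand, and put
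\[
J_h(y)=\sum_cy_ch_c,\qquad a_f(h)=J_h(\partial f).
\]
We call $a_f(h)$ the \emph{area} of the face $f$. A corner of $f$ at $c$ contributes $+h_c$ if the counterclockwise boundary steps up there, and $-h_c$ otherwise. Thus $a$ is a linear map from $\R^{\text{crossings}}$ to $\R^{\text{faces}}$, and eq.\eqref{eq:chi} gives
\begin{equation}\label{eq:index}
\dim\ker a-\dim{\rm coker}\,a=-\chi(\text{hull}).
\end{equation}
Inequalities between vectors are meant coordinatewise.

\begin{definition}
A diagram is \df{Legendrian} if each of its connected components has a height vector with $h>0$ and $a(h)>0$.
\end{definition}

A circle without crossings is Legendrian exactly when it is non-contractible.

\begin{lemma}[diagrams in a disc]\label{lem:disc}
A connected Legendrian diagram whose hull is a disc is the Lagrangian projection of a Legendrian link in $(\R^3,dz-y\,dx)$.
\end{lemma}

\begin{proof}
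By Moser's theorem we can draw $D$ in the plane so that each face $f$ has Euclidean area $a_f(h)$. Form a graph from the abstract curves by adding, for each crossing, a chord from its lower point to its upper point. Consider the cochain given by $y\,dx$ on the curves and by $h$ on the chords. It vanishes on the boundary of each face, because $\oint_{\partial f}y\,dx=-a_f(h)$. So it is the differential of a function $z$, which defines the Legendrian lift.
\end{proof}

\begin{lemma}[closed braids]\label{lem:braid}
The closure of $\sigma_1^{\varepsilon_1}\cdots\sigma_{k-1}^{\varepsilon_{k-1}}$ in an annulus, where $\varepsilon_i=\pm1$, is a Legendrian diagram if and only if all $\varepsilon_i=1$.
\end{lemma}

\begin{proof}
The $i$-th face has area $2\varepsilon_ih_i-\varepsilon_{i-1}h_{i-1}-\varepsilon_{i+1}h_{i+1}$, with $h_0=h_k=0$. The inverse of the Cartan matrix of type $A_{k-1}$ has positive entries.
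\end{proof}

The next lemma describes what happens on the boundary of the cone $\{h>0,\ a(h)>0\}$.

\begin{lemma}[walls of the cone]\label{lem:walls}
Let $D$ be a connected diagram whose hull is not a disc.
\begin{enumerate}
\item[\rm(1)] Suppose that $a(h)>0$, that $h_c=0$, and that all other heights are positive. Then both smoothings at $c$ are Legendrian.
\item[\rm(2)] Let $f$ be an embedded monogon, bigon or triangle face. Suppose that $a_f(h)=0$, that all other areas are positive, and that all heights are positive, except at the corner of $f$ if $f$ is a monogon. Then the Reidemeister move across $f$ can be performed on the link diagram, and the result is Legendrian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A face of a component of the smoothed diagram is a non-empty union of faces of $D$. Since $J_h$ is linear and $h_c=0$, its area is the sum of their areas.

(2) If $f$ is a bigon or a triangle, its corners do not all have the same sign. This is the condition for the move to be allowed. Keep the heights of the surviving crossings. Each cycle of the new diagram corresponds to a cycle of $D$ which agrees with it outside the disc of the move and has the same value of $J_h$.

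Let $f'$ be a face of a component of the new diagram, other than the new triangle in the case of a third move. It has points outside the disc of the move. So the cycle of $D$ corresponding to $\partial f'$ bounds a non-empty sum of faces different from $f$, plus a multiple of $f$. Hence $f'$ has positive area. The new triangle has area $\pm a_f(h)=0$. Its area is a non-zero linear function of the heights, so a small change of $h$ makes it positive as well.
\end{proof}

\subsection{Reducing Legendrian diagrams}

A \emph{state} of a diagram is a smoothing of all its crossings. Its \emph{essential part} is the multicurve left after discarding the contractible circles.

We use the following theorem of Hass and Scott \cite{HS} and de Graaf and Schrijver \cite{GS}. Any system of closed curves in general position on a compact surface can be brought to a position with the minimal number of crossings by Reidemeister moves, none of which increases that number. Over- and under-crossings play no role in this statement.

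\begin{proposition}[Legendrian reduction]\label{prop:Legendrian}
A Legendrian diagram $D$ reduces to simple cables $M\cab k$. For each of them, the multicurve $M^k$ is isotopic to the essential part of a state of $D$.
\end{proposition}

\begin{proof}
Components whose hull is a disc are removed by Lem.\ref{lem:disc} and (M3), innermost first. The remaining components have disjoint hulls and can be treated separately. So let $D$ be connected, with at least one crossing and with a hull that is not a disc. We induct on the number of crossings. Choose $h$ generic in the non-empty open cone $\{h>0,\ a(h)>0\}$.

\smallskip
[Case 1: $\ker a\neq0$.] Take $v\in\ker a$ with a positive coordinate. Follow $h-tv$, $t\ge0$, until a height vanishes. By genericity only one height vanishes at that moment, and the areas have not changed. Apply (M1), Lem.\ref{lem:walls}(1) and induction.

\smallskip
[Case 2: $\ker a=0$.] By eq.\eqref{eq:index} the hull is an annulus, and $a$ is bijective.

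Suppose first that the underlying curves are not in minimal position in this annulus. Then some sequence of third moves produces an embedded monogon or bigon face. We add a secondary induction on the least length of such a sequence. Let $f$ be the face used by its first move, or the monogon or bigon itself if the sequence is empty. Let $v$ be the vector with $a_f(v)=1$ and with all other areas zero. Follow $h-tv$ for $0\le t\le a_f(h)$.

If some height vanishes before the end, we finish as in Case 1. Otherwise, by genericity, the endpoint satisfies the hypothesis of Lem.\ref{lem:walls}(2). For a bigon or a triangle the move is an instance of (M0). A monogon with corner $c$ had positive area at the start, so $a_f=+h_c$. Its counterclockwise boundary therefore leaves $c$ on the upper strand and returns on the lower one. This is a kink of writhe $-1$, and the move is (M2). In every case the new diagram is Legendrian and induction applies.

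Now suppose that the curves are in minimal position. Curves in an annulus can be made disjoint, so $D$ is a single curve, which winds $k\ge2$ times and has $k-1$ crossings. Its oriented smoothing has at least $k$ circles because of the winding number, and at most $k$ because $D$ is connected. So it consists of $k$ coherently oriented concentric circles, with one crossing between any two neighbors. By Lem.\ref{lem:braid}, $D$ is a simple cable.

\smallskip
For the last assertion, let $D'$ arise from $D$ by one of the steps used above. The essential part of any state of $D'$ is then the essential part of a state of $D$. For a third move this holds because both sides have all five planar matchings among their smoothings, and for the other steps it is clear. Finally, $M^k$ is a state of $M\cab k$.
\end{proof}

\subsection{Reducing flat cables}

\begin{lemma}[perturbing to a Legendrian diagram]\label{lem:perturb}
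Let $D$ be a connected diagram with a crossing. Suppose that its area map is surjective, and that $a(h)=0$ for some $h>0$. Then the diagram $D\cab k$ is Legendrian whenever all $k_i\ge1$.
\end{lemma}

\begin{proof}
Let $P_i$ be the closed braid that replaces $K_i$, drawn in its own annulus. Define two height vectors on $D\cab k$. The vector $h^\sharp$ equals $h_c$ at all crossings coming from $c$, and vanishes at the box crossings. It satisfies $a(h^\sharp)=0$. The vector $u$ is supported on the box crossings, and is chosen by Lem.\ref{lem:braid} so that all heights and areas of each $P_i$ are positive.

It suffices to find $w$, vanishing at the box crossings, with $a(u+w)>0$. Then $h^\sharp+\epsilon(u+w)$ works for small $\epsilon>0$. If there is no such $w$, separation of convex sets gives a real combination $m\ne0$ of faces of $D\cab k$ such that
\[
m\ge0,\qquad J_u(\partial m)\le0,\qquad J_w(\partial m)=0\ \text{ for all $w$ vanishing at the box crossings}.
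\]
By the last condition, $\partial m$ has no net flow between the strands at any crossing outside the boxes. So it is the image of a sum of cycles $y_i$ of the graphs $P_i$. Let $n_i$ be the winding number of $y_i$ in its annulus.

The cycle $\sum n_iK_i$ is null-homologous in the hull, so it bounds a combination $\bar m$ of faces of $D$. It never changes strands, so $\bar m$ annihilates the image of the area map of $D$. By surjectivity $\bar m=0$, and all $n_i$ vanish. Hence $y_i=\partial m_i$ for a combination $m_i$ of faces of $P_i$.

The difference between $m$ and the image of $\sum m_i$ is a $2$-cycle in the hull. A $2$-cycle also annihilates the image of the area map of $D$, so this difference is zero. Every face of $P_i$ has a point, near the box, whose image is covered only once by the annuli. Therefore $m_i\ge0$ for all $i$, and some $m_i$ is non-zero. This gives $J_u(\partial m)=\sum J_u(\partial m_i)>0$, a contradiction.
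\end{proof}

Let $L$ be a flat link for the form $\theta$. Its components project to primitive curves. Indeed, if one projects to $\gamma^d$, then $\int_\gamma\theta=0$, so it is a $d$-th power in its leaf, where it is simple. By isotopies within the leaves we put the projection of $L$ in geodesic position. Let $V(L)$ be the resulting number of crossings.

\begin{proposition}[flat reduction]\label{prop:flat}
A flat cable $L\cab k$ of length $l$, with all $k_i\ge1$, reduces to simple cables of length at most $l$. If $V(L)>0$, their lengths are less than $l$.
\end{proposition}

\begin{proof}
We induct on the pair $(l,V(L))$ in lexicographic order, for all covers of a fixed hyperbolic surface at once. If $V(L)=0$, a vertical isotopy makes the cable simple. Otherwise we treat each component of the diagram separately and pass to its hull. So assume that the diagram $D$ of $L$ is connected, has a crossing, and carries $\pi_1(F)$.

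Let $z$ be the vertical coordinate on $L$, and let $h_c>0$ be its difference at the crossing $c$. Since $dz=\theta$ along $L$,
\[
a_f(h)=-\int_{\partial f}\theta=0
\]
for every face $f$. Thus $h\in\ker a$.

\smallskip
[Case 1: $\dim\ker a=1$.] The hull has $\chi<0$, so $a$ is surjective by eq.\eqref{eq:index}. By Lem.\ref{lem:perturb} and Prop.\ref{prop:Legendrian}, $L\cab k$ reduces to simple cables. The length of each is the geodesic length of the essential part of a state of $D\cab k$.

We check that this is less than $l$. Fix a small round disc centered at a transverse intersection point of the geodesics, in which they form at least two diameters. Draw $D\cab k$ very close to the geodesics, with its boxes outside this disc. Every state then has length arbitrarily close to $l$. Inside the disc it has no crossings. So one of its arcs runs in along one radius, comes close to the center, and leaves along a radius that is not the opposite one. Replacing this arc by a chord saves an amount of length bounded below independently of the approximation.

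\smallskip
[Case 2: $\dim\ker a\ge2$.] Move from $h$ inside $\ker a$, in a direction not proportional to $h$, until a coordinate vanishes. We obtain $h'\in\ker a$ with $h'\ge0$, having both zero and non-zero coordinates.

The function $J_{h'}$ vanishes on boundaries of faces, so it defines a class in $H^1(F;\R)$. Let $\theta'$ be a closed form representing $-J_{h'}$. As in the proof of Lem.\ref{lem:disc}, there is a function $z'$ on the curves with $dz'=\theta'$ and with difference $h'_c$ at each crossing $c$. At the heights $z'$ the curves lie in finitely many leaves $F_j$ of $dz=\theta'$. They meet there exactly at the crossings with $h'_c=0$.

For $0<\epsilon\le1$ the heights $z'+\epsilon(z-z')$ define links with diagram $D$. So $L$ is isotopic to the insertion of links $L_j\subset F_j\times\R$, where $L_j$ consists of the curves lying in $F_j$, placed at the heights $z-z'$. Each $L_j$ is flat, for the pullback of $\theta-\theta'$, and its projection to $F_j$ is in geodesic position. Hence
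\[
0<\sum_jV(L_j)=\#\{c:h'_c=0\}<V(L),
\]
and the lengths of the cables of the $L_j$ add up to $l$.

By induction these cables reduce to simple cables in the $F_j\times\R$. The length does not increase for any $j$, and it drops for at least one $j$. After insertion, $L\cab k$ has been reduced to flat cables, for the form $\theta'$, of length less than $l$. We apply the induction hypothesis to each of them.
\end{proof}

\begin{proof}[Proof of Thm.\ref{thm:reduction}]
We follow Def.\ref{def:depth}. For 1) there is nothing to prove, and 2) preserves reductions and simple cables. For 3), first reduce the cables of the inserted links to simple cables in the thickened leaves. The results are flat cables in $F\times\R$, and Prop.\ref{prop:flat} applies.
\end{proof}

\section{Applying the reduction problem to skein algebras}

\subsection{Asaeda--Przytycki--Sikora homology}\label{subsec:APS}

We recall the construction of \cite{APS}, with coefficients in $\Q$. Let $D$ be a diagram on $S$. To each contractible circle of a state assign the space $W$ with basis $\mathbf 1,X$, in $\delta$-degrees $1,-1$. To each other circle assign the space $V$ with basis $v_+,v_-$, in $\delta$-degree $0$. The complex $C(D)$ is the sum over all states of the resulting tensor products.

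The differential changes one $A$-smoothing to an $A^{-1}$-smoothing, with the usual signs. Among contractible circles it is Khovanov's multiplication and comultiplication on $W=\Q[X]/(X^2)$. Its other non-zero components are
\[
\mathbf 1\otimes v\mapsto v,\qquad v\mapsto X\otimes v,\qquad v_\pm\otimes v_\mp\mapsto X,\qquad \mathbf 1\mapsto v_+\otimes v_-+v_-\otimes v_+ .
\]
It lowers $\delta$ by $1$ and preserves
\[
n=\#\{A\text{-smoothings}\}-\#\{A^{-1}\text{-smoothings}\}-2\delta .
\]
For each isotopy class $c$ of non-contractible simple curves, it also preserves the \emph{$c$-weight}, the sum of the signs on the circles of class $c$. We need the following facts.

\begin{enumerate}
\item[(H1)] The homology $H(L)$, with these gradings, is an invariant of the framed link. Adding a kink of writhe $-1$ raises $\delta$ by $1$ \cite{APS}.
\item[(H2)] The complex of the mirror diagram is the dual complex, with $\delta$ negated. The complex of a disjoint union of diagrams is the tensor product. Both are immediate from the definition.
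\item[(H3)] The theory is local in the sense of Bar-Natan \cite{BN}; see also \cite{QW}. Thus the equivalence given by a Reidemeister move commutes with saddle maps performed elsewhere. It also commutes with the \emph{dot} at a point elsewhere on the diagram, which multiplies the circle through that point by $X$ and is zero on $V$. On homology, a dot depends up to sign only on the link component.
\item[(H4)] (Ng \cite{Ng}) A Legendrian link in the standard $\R^3$ satisfies $tb\le j-i$ whenever its Khovanov homology is non-zero in homological degree $i$ and quantum degree $j$.
\end{enumerate}
For a planar diagram, $j-i=\delta+{\rm writhe}$, and the writhe of a Lagrangian projection is $tb$. So (H4) says that the homology of the link removed in (M3) lies in degrees $\delta\ge0$.

Call a link \emph{non-negative} if its homology lies in degrees $\delta\ge0$, and \emph{thin} if its homology lies in degree $\delta=0$.

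\begin{lemma}[effect of a reduction]\label{lem:effect}
If $L$ reduces to non-negative links, then $L$ is non-negative.
\end{lemma}

\begin{proof}
For (M1), the complexes of the two smoothings are a subcomplex of $C(D)$ and the corresponding quotient, with no shift in $\delta$. For (M0) and (M2) use (H1). For (M3) use (H2) and (H4).
\end{proof}

The group action is defined as in the annular case \cite{GLW}. Fix a coorientation of each class $c$. Since $S$ is not a torus, it orders linearly the circles of class $c$ in any state. Let the $c$-th factor of $G=\prod_c{\rm SL}_2$ act by the standard representation on the circles in odd positions. On the circles in even positions let it act by the dual representation, with $v_\mp$ dual to $v_\pm$.

Two circles that merge into, or split from, a contractible circle are adjacent in this order. The maps in question are the evaluation and the coevaluation, and the positions of the other circles keep their parity. The remaining components of the differential change no positions. Hence $C(D)$ is a complex of $G$-modules.

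For a multicurve $\lambda$ with $k_c$ components of class $c$, let $V_\lambda=\bigotimes_c{\rm Sym}^{k_c}\Q^2$. Every irreducible summand of $C(D)$ has this form. Define an additive map by ${\rm ch}(V_\lambda)=B_\lambda$. By the Clebsch--Gordan rule, it sends the tensor product of the spaces $V$ over the components of a multicurve to that multicurve. So the Kauffman state sum reads
\begin{equation}\label{eq:Euler}
[L]=\sum_{\delta,n}(-1)^\delta A^n\,{\rm ch}\,H^{\delta,n}(L).
\end{equation}

\subsection{Homology of positive cables}

Throughout this subsection, $L$ is a link all of whose parallel cables are thin. Let $P$ be the set of box crossings of $L\cab k$, numbered consecutively from left to right in each box. For $T\subset P$, let $D_T$ be the diagram in which the crossings of $T$ have the $A^{-1}$-smoothing, and the other box crossings have the $A$-smoothing. The latter is the smoothing parallel to the braid. Filtering by $|T|$ gives a spectral sequence of $G$-modules
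\[
E_1(L,k)=\bigoplus_{T\subset P}H(D_T)\ \Longrightarrow\ H(L\cab k),
\]
whose differential $d_s$ raises $|T|$ by $s$ and lowers $\delta$ by $1$.

The crossings in $T$ join the strands of the boxes into \emph{blocks} of consecutive strands. Each block closes up to a single circle in its annulus. This circle is a core if the block has an odd number of strands, and bounds a disc if it has an even number. Thus $D_T$ represents a parallel cable $L^m$ together with one split, zero-framed unknot for each even block, and
\begin{equation}\label{eq:DT}
H(D_T)\cong H(L^m)\otimes W^{\otimes\{\text{even blocks}\}} .
\end{equation}
Since $L^m$ is thin, $\delta+|T|\ge0$ on $E_1$. Equality holds exactly when no two crossings of $T$ share a strand and all even blocks are labeled $X$. The differential $d_1$ preserves $\delta+|T|$, so
\[
E_1(L,k)=R(L,k)\oplus E'(L,k)
\]
as complexes, where $\delta+|T|=0$ on $R$ and $\delta+|T|>0$ on $E'$. The complex $R$ lies in degrees $\delta\le0$. It is a form of Khovanov's resolution \cite{Kh} of the colored link. From $U_k(x)=\sum_j(-1)^j\binom{k-j}{j}x^{k-2j}$, we see that its Euler characteristic, formed as in eq.\eqref{eq:Euler}, is
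\begin{equation}\label{eq:chiR}
A^{|P|}\,[L;k].
\end{equation}

\begin{lemma}[structure of the first page]\label{lem:page}
The complex $E'(L,k)$ has a finite filtration whose quotients are complexes $R(L',k')$, with $\delta$ raised by non-negative integers. Here $L'$ is a parallel cable of $L$, and $L'\cab{k'}$ has fewer box crossings than $L\cab k$.
\end{lemma}

\begin{proof}
We first make the labels in eq.\eqref{eq:DT} canonical. The space $H(D_T)$ is generated by its top $\delta$-degree, freely over the algebra of the square-zero dots on the even blocks. The summand with labels $X$ on a given set of even blocks, and $\mathbf 1$ on the rest, is the image of the top degree under the product of the corresponding dots. The dots on odd blocks act by zero, because $L^m$ is thin.

A component of $d_1$ joins two adjacent blocks and commutes with dots. If one of the two is even, it maps top degree to top degree. If both are odd, it maps the top degree to elements lying two degrees below the top and killed by the dot on the new block. Hence $d_1$ preserves the labels of the blocks that are not involved. Up to the order of the two blocks, its non-zero components have the types
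\[
(\mathbf 1,\text{odd})\to\text{odd},\qquad(\mathbf 1,\mathbf 1)\to\mathbf 1,\qquad(\mathbf 1,X)\to X,\qquad(\text{odd},\text{odd})\to X .
\]

For a labeled summand, let $T^*$ be obtained from $T$ by deleting the leftmost crossing of each block labeled $X$. The first three types increase $|T^*|$. The last type preserves $|T^*|$. It leaves $T^*$ unchanged if the left block is a single strand, and otherwise it increases the sum of the numbers of the crossings in $T^*$. Filter by $|T^*|$, and then by this sum. The associated graded complex splits according to $T^*$, and $E'$ is the part with $T^*\ne\emptyset$.

Fix $T^*$. Its even blocks are exactly the blocks labeled $\mathbf 1$. Call a crossing outside $T^*$ \emph{active} if the block of $T^*$ on its left is a single strand and the block on its right is odd. The summands with this $T^*$ correspond to sets of active crossings, no two of which touch the same block, with label $X$ on each block that they create. The differential adds one active crossing.

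Now keep the active crossings, and smooth the other box crossings as in $D_{T^*}$. By moves away from the active crossings, the resulting diagram becomes a positive cable $L'\cab{k'}$ of a parallel cable of $L$, together with one small circle for each even block of $T^*$. Its box crossings are the active ones. By (H3), our graded piece is $R(L',k')$, tensored with $\mathbf 1$ for each small circle. If $T^*\neq\emptyset$, there are fewer than $|P|$ active crossings.
\end{proof}

\begin{lemma}[simple cables]\label{lem:simple}
Simple cables are non-negative.
\end{lemma}

\begin{proof}
Let $L$ be a multicurve. Its parallel cables are multicurves, hence thin. By the spectral sequence and Lem.\ref{lem:page}, it suffices to show that $R(L,k)$ has no homology in degrees $\delta<0$.

A basis vector of $R(L,k)$ consists of disjoint pairs of adjacent strands, and a sign on each remaining strand. Record it as a word in $+,-$, by writing $+-$ on each pair. The differential forms a new pair out of adjacent signs $+-$ or $-+$. In the first case the word is unchanged, and in the second it moves in a fixed direction in lexicographic order. Filter by this order.

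The occurrences of $+-$ within the boxes of a given word are disjoint. So the graded piece of the word is the augmented cochain complex of the simplex on these occurrences. It is acyclic unless there are none, and then it lies in degree $0$.
\end{proof}

\subsection{Proof of the main result, using the reduction problem}

By Thm.\ref{thm:reduction}, Lem.\ref{lem:simple} and Lem.\ref{lem:effect},
\begin{equation}\label{eq:nonneg}
\text{every positive cable of a link of finite depth is non-negative.}
\end{equation}

\begin{proof}[Proof of Thm.\ref{thm:thin}]
Apply \eqref{eq:nonneg}, with all $k_i=1$, to $L$ and to its mirror image. By (H2), $L$ is thin. The formula for $[L]$ is eq.\eqref{eq:Euler}.
\end{proof}

\begin{proof}[Proof of Thm.\ref{thm:main}]
Part (2) is Lem.\ref{lem:existence}. For part (1), the parallel cables of $L$ have finite depth, so they are thin and the previous subsection applies. We claim that $R(L,k)$ has no homology in degrees $\delta<0$. We prove this for all links of finite depth at once, by induction on the number of box crossings.

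By Lem.\ref{lem:page} and induction, the homology of $E'(L,k)$ lies in degrees $\delta\ge0$. For $s\ge2$ the differential $d_s$ raises $\delta+|T|$ by $s-1>0$. So it never hits the part of $E_s$ coming from $R$. It maps that part into the part coming from $E'$, in negative degree, which is zero. Hence the homology of $R(L,k)$ survives to $E_\infty$, and the claim follows from \eqref{eq:nonneg}.

The homology of $R(L,k)$ is therefore an $n$-graded $G$-module in degree $\delta=0$. Its character is a combination of bands with coefficients in $\Z_{\ge0}[A^{\pm1}]$, and by \eqref{eq:chiR} it equals $A^{|P|}[L;k]$.
\end{proof}

\begin{proof}[Proofs of Cor.\ref{cor:Laurent} and Cor.\ref{cor:classical}]
Bands are sums of bracelets. Bracelets have Laurent positive quantum traces by \cite{CKKO}; a peripheral component contributes a sum of two monomials. Since $A$ is a power of the quantum parameter, Cor.\ref{cor:Laurent} follows from Thm.\ref{thm:main}.

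A hyperbolic structure gives a ring homomorphism from $\mathcal S(S)|_{A=1}$ to $\R$; see \cite{BW,Th}. It sends a non-contractible simple curve $c$ to $2\cosh(l_c/2)$, and a framed knot in the class $\gamma$ to $\pm2\cosh(l_\gamma/2)$. Bands take positive values, so the sign is $+$ for a knot of finite depth. Since $W_{\gamma,k}=U_k(2\cosh(l_\gamma/2))$, Cor.\ref{cor:classical} is Thm.\ref{thm:main} applied to a stack of such knots.
\end{proof}

\section{Further research}

We have given a sufficient condition for positivity, and not a classification of the positive links. The first problem is to treat all foliations of $S\times[0,1]$ that are transverse to the intervals. Our proof needs the holonomy at each stage to consist of translations, because this is what makes the areas linear in the heights. More generally, we do not know whether a diagram in minimal position is positive as soon as its lifts to the universal cover contain no cycle of lines, each passing over the next.

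The second problem concerns powers. The trace along $\gamma^k$ is $U_k-U_{k-2}$ evaluated at the trace along $\gamma$. For $k\ge2$ it is not positive in bands when $\gamma$ is simple, and our method says nothing when $\gamma$ is not simple.

The third is to find the analog of Thm.\ref{thm:main} for ${\rm SL}_n$. Links of finite depth make sense for every group. However, the move (M1) then produces webs, and the induction in Prop.\ref{prop:Legendrian} would have to be replaced.

\end{document}
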